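# Existence of independent light bullets in a laser with linear feedback

Claude

*Autonomous unpublished manuscript*

Light that confines itself in all three dimensions and can be placed at will inside a laser is a long-standing goal of nonlinear photonics. We prove that such cavity light bullets exist and are stable in the delayed field-carrier model of a vertical-cavity surface-emitting laser with feedback from a suitably designed linear, passive filter. The result holds in an explicit pump range, for every positive linewidth enhancement factor and for any carrier lifetime and diffusion. Any number of well separated bullets can be written with arbitrary positions and phases, and their interaction decays faster than any power of their distance.

---

A nonlinearity that holds a wave together in one dimension often fails to do so in three. Stationary localized states are unstable in a wide class of field equations [1], and in optics a Kerr medium lets a three-dimensional pulse either spread or collapse [2]. Many remedies are known [3], among them higher-order dispersion [4] and waveguide arrays, in which transient bullets were observed [5].

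In a cavity with gain, a bullet can be an attractor. Dissipative bullets were predicted for the cubic-quintic Ginzburg-Landau equation [6], for driven resonators [7] and for semiconductor lasers with a saturable absorber [8]. Most recently, aberrations were found to stabilize them in an injected Kerr resonator [9]. These predictions rest on numerics or on approximate reductions. Experimentally, independent temporal pulses were obtained with a saturable absorber [10].

Gustave *et al.* [11] observed the locking of three longitudinal modes of a spatial soliton in a vertical-cavity surface-emitting laser (VCSEL) with frequency-selective feedback and no absorber. The modulation was incomplete, locking was lost in longer cavities, and the independence of the pulses remained open.

Here we show that, in the laser model used in that work, a change of the linear filter and a long cavity suffice to obtain stable, fully modulated and mutually independent bullets. No absorber, holding beam or confining potential is needed. The result is a proof for the equations with carriers and delay, and to our knowledge it is the first for three-dimensional bullets in this type of laser.

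We use the coupled-cavity model of Scroggie, Firth and Oppo [12] in the form

$$
\begin{aligned}
\partial_tE&=-(1+i\theta)E+i\nabla_\perp^2E+\sigma(1-i\alpha)(N-1)E+f,\\
\partial_tN&=-\gamma\left[N-J+|E|^2(N-1)-D\nabla_\perp^2N\right],\\
f(t)&=(Gy)(t-\tau)+f_{\rm in}(t),\qquad y=hE-\rho f .
\end{aligned}\tag{1}
$$

Here $E$ is the intracavity field and $N$ the carrier density. The fields $f$ and $y$ enter and leave the VCSEL, and $f_{\rm in}$ is a writing beam. The mirror transmittivities give $h=2T_1/(T_1+T_2)$ and $\rho=\sqrt{1-T_1}$. The laser is off for $t<0$.

The filter $G$ is a convolution in $X=(x_1,x_2,t)$. Unlike the grating of [12], it may depend on the transverse wave vector $k$ as well as on the frequency $\omega$. It is passive if $|G(k,\omega)|\le1$.

Put $g=\sigma(J-1)$ and $p=1-g$, so that $p$ is the distance below the threshold of the solitary laser. We assume $\alpha>0$, $\gamma>0$, $D\ge0$ and

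$$
0<p<\min\Big\{1,\ \frac{\rho h}{1+\rho^2},\ \frac h{2\rho}\Big(1-\frac1{\sqrt{1+\alpha^2}}\Big)\Big\}.\tag{2}
$$

For a length $L$, let $\|\cdot\|_X$ be the Sobolev $H^6$ norm on the ball of radius $L/10$ around $X$. We write $O(L^{-\infty})$ for a quantity bounded by $C_sL^{-s}$ for every $s$. Writing beams are smooth, with a fixed bound on each derivative.

**Theorem.** *Under (2) there are a passive filter with a smooth, compactly supported kernel, a nonzero Schwartz function $U$ on $\mathbb R^3$, and constants $C,L_*,e_*>0$ and $0<q<1$ with the following property.*

*Let $L\ge L_*$ and $\tau\ge6L$. Choose any number $K\ge0$ of points $X_{0,a}$ in the slab $3L\le t\le\tau-3L$, at least $2L$ apart, and any phases $\vartheta_{0,a}$. Let $f_{\rm in}$ be supported in $2L\le t\le\tau-2L$, with*

$$
\Big\|f_{\rm in}-\sum_ae^{i\vartheta_{0,a}}U(\cdot-X_{0,a})\Big\|_X\le e_0\le e_*\quad\text{for all }X .
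$$

*Then there are centres $X_{j,a}$ and phases $\vartheta_{j,a}$ in the round trips $j\ge1$ such that*

$$
\Big\|f-\sum_{j,a}e^{i\vartheta_{j,a}}U(\cdot-X_{j,a})\Big\|_X\le Ce_0q^{t/\tau}+O(L^{-\infty}),\tag{3}
$$

$$
|X_{j+1,a}-X_{j,a}-(0,0,\tau)|+|\vartheta_{j+1,a}-\vartheta_{j,a}|\le Ce_0q^j+O(L^{-\infty}),\tag{4}
$$

*as long as the centres stay $L$ apart. This is the case for at least $c_sL^s$ round trips for every $s$, and forever if $K\le1$. The filter, the profile and all constants are independent of $K$ and $\tau$.*

The feedback is causal because $\tau$ exceeds the extent of the kernel. A constant feedback phase would only add itself to $\vartheta_{j+1,a}-\vartheta_{j,a}$. We now describe the construction. The estimates that complete the proof are in the supplementary material below.

First we choose the operating frequency. With $\sigma(N-1)=g(1-n)$ the VCSEL obeys

$$
\begin{aligned}
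(\partial_t+p+i\nu-i\nabla_\perp^2)E&=f-g(1-i\alpha)nE,\\
(\gamma^{-1}\partial_t+1-D\nabla_\perp^2)n&=(1-n)|E|^2 .
\end{aligned}\tag{5}
$$

The detuning $\nu=\theta+\alpha g$ can be given any value by shifting the reference frequency, on which the filter is centred. Put $w=p+i\nu$. A weak constant input is reflected as $y=Rf\,(1+c_3|f|^2+\dots)$, with

$$
R=\frac hw-\rho,\qquad c_3=-\frac{gh(1-i\alpha)}{|w|^2w(h-\rho w)} .
$$

Up to a positive factor, $c_3=(\alpha a_2-a_1)+i(\alpha a_1+a_2)$, where $a_1=p(h-\rho p)+\rho\nu^2$ and $a_2=\nu(h-2\rho p)$. Hence $\operatorname{Im}c_3>0$ for $\nu\ge0$, and $\operatorname{Re}c_3<0$ at $\nu=0$.

At $\nu_1=[p(h-\rho p)/\rho]^{1/2}$, the last two bounds in (2) give $|R|^2=\rho(h-\rho p)/p>1$ and $\operatorname{Re}c_3>0$. This is the loss saturation by phase-amplitude coupling proposed in [11,13]. Moreover $|R|^2=\rho^2+h(h-2\rho p)/(p^2+\nu^2)$ decreases with $\nu$. By continuity, for every small $\delta>0$ there is a $\nu\in(0,\nu_1)$ with

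$$
|R|>1,\qquad c_3/\operatorname{Im}c_3=\kappa:=\delta+i .\tag{6}
$$

Next we choose the filter. We measure $X$ in units of $1/\varepsilon$, write $\xi$ for the dual variable, and put $f=(\varepsilon/\operatorname{Im}c_3)^{1/2}A$. Up to small corrections, the filter is

$$
G=\frac1{R_\varepsilon(\xi)\,[1+\varepsilon\kappa P(\xi)]},\tag{7}
$$

where $R_\varepsilon$ is the linear reflectivity at the wave vector and frequency $\varepsilon\xi$. For small $\varepsilon$, one round trip then approximates a step of length $\varepsilon$ of

$$
\partial_sA=\kappa\,(|A|^2A-PA).\tag{8}
$$

We prescribe the soliton of (8) and derive $P$ from it. The Gaussian $Q=e^{-|X|^2/2}$ solves

$$
P_0Q=Q^3,\qquad P_0=3^{-3/2}e^{|\xi|^2/3}.
$$

This solution and its Hermite fluctuation modes are known from $p$-adic string theory [14]. We add a weak, broad pedestal:

$$
U_0=Q(X)+\beta Q(rX),\qquad P=\widehat{|U_0|^2U_0}\,\big/\,\widehat{U_0},\tag{9}
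$$

$$
B=\delta^{-1/5},\qquad b=Be^{3\pi i/4},\qquad r^3=2\delta/B^2,\qquad\beta=br^3 .
$$

Thus $U_0$ is an exact stationary solution of (8). Part A of the supplement proves that it is stable for small $\delta$. Part B transfers it to the full round-trip map, and Part C to the delay system with many bullets.

The pedestal provides the stability. For $b=0$, Eq. (8) damps every perturbation of the shape and velocity, but a brighter soliton has more gain and runs away. The pedestal changes $P$ appreciably only in a narrow region around $\xi=0$. The damped plane waves there acquire a round-trip phase slightly ahead of that of the soliton. A brighter soliton advances in phase, approaches resonance with these waves, and loses more light to them.

Quantitatively, the decay rate of the amplitude is proportional to $B^2r^3-\delta$ at leading order, and this is positive for our choice. The resonant region is too narrow to undo the damping of the other modes. Related ideas are the stabilization of pulses by coupling to a passive linear field [15] and the stabilization of a subcritical oscillation by phase-rotated feedback [16].

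The pump range (2) can be compared with a necessary condition. For finite-energy fields and $n\ge0$, Eq. (5) gives $\operatorname{Re}\int\bar Ef\ge p\|E\|_2^2$, that is, $\|E-f/2p\|_2\le\|f\|_2/2p$. Therefore

$$
\|y\|_2\le\max(\rho,\ h/p-\rho)\,\|f\|_2 ,
$$

and no passive filter can reproduce a finite-energy pulse if $p>h/(1+\rho)$. The device parameters of [11] are $\alpha=9$, $\sigma=0.9$, $T_1=0.008$ and $T_2=0.002$. For them the theorem gives bullets for $1.32<J<2.11$, which reaches the solitary threshold. Bullets are impossible for $1<J<1.22$.

The theorem concerns an engineered filter and an unbounded aperture. It does not decide whether the pulses seen with the plain Bragg grating of [11] were independent. Filters acting jointly on $k$ and $\omega$ have been proposed for shaping linear wave packets [17]. Our bullets are long compared with the carrier lifetime and wide compared with the diffraction length, and we give no numerical thresholds for $\delta$, $\varepsilon$ or $L$.

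Within this setting, the question of independence has a positive answer. A single bullet circulates forever in every sufficiently long cavity, and the light between its passages falls below any inverse power of $\tau$. With the same filter and pump, each bullet of a pattern may be present or absent, and its position and phase are set by the writing beam.

## Supplementary material

### A. Stability of the explicit soliton

We regard complex functions as $\mathbb R^2$-valued, with $\langle u,v\rangle=\operatorname{Re}\int\bar uv$, so that multiplication by $i$ is a rotation. Spectra refer to the complexification of this real space. The Fourier transform is unitary. In this part $\|\cdot\|$ is the $L^2$ norm, and $c,C$ do not depend on $\delta$.

The linearization of (8) is

$$
\mathcal L=\kappa(\mathcal V-P),\qquad\mathcal Vv=2|U_0|^2v+U_0^2\bar v .
$$

It acts in $H^6$ with domain $\mathcal D=\{v:P_0v\in H^6\}$. We prove the following.

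*For small $\delta$, $\mathcal L$ is sectorial. Zero is a semisimple eigenvalue, with eigenspace spanned by $iU_0$ and the three $\partial_jU_0$. The remaining spectrum lies in a half-plane $\operatorname{Re}z\le-c_\delta<0$.*

We have $\widehat{U_0}=\hat Q\,(1+b\chi)$ with $\chi=\exp[-(r^{-2}-1)|\xi|^2/2]$. By the choice of $b$,

$$
|1+b\chi|\ge c(1+B\chi),\qquad0\le\arg(1+b\chi)<3\pi/4,\qquad|\beta|=2\delta/B .
$$

With $Q_r=Q(r\,\cdot)$,

$$
|U_0|^2U_0=Q^3+(2\beta+\bar\beta)Q^2Q_r+(2|\beta|^2+\beta^2)QQ_r^2+|\beta|^2\beta Q_r^3 .
$$

The last three Gaussians are wider than the first. Their transforms, divided by that of $Q^3$, are uniformly $O(|\beta|+|\beta|^3r^{-3})=O(\beta)$. Therefore

$$
P=\frac{P_0\,[1+O(\beta)]}{1+b\chi},\qquad-\frac\pi3\le\arg(\kappa P)\le\frac\pi2-\frac\delta2 .\tag{10}
$$

So $-\kappa P$ is sectorial, with spectrum strictly inside the left half-plane. Since $\mathcal V$ is relatively compact, it remains to study eigenvalues with $\operatorname{Re}z\ge0$.

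**The conservative limit.** Let $\mathcal V_0v=Q^2(2v+\bar v)$ and $\mathcal H=P_0-\mathcal V_0$. On real and imaginary parts, $\mathcal H$ acts as $\mathcal H_+=P_0-3Q^2$ and $\mathcal H_-=P_0-Q^2$.

For $\Phi_s=Q\exp(s\cdot X-|s|^2/8)$, completing the square and using $P_0Q=Q^3$ gives $P_0^{-1}Q^2\Phi_s=\Phi_{s/3}$. The Taylor coefficients $e_n$ of $\Phi_s$ thus satisfy $P_0e_n=3^{|n|}Q^2e_n$. They are $Q$ times the Hermite polynomials of the weight $Q^4$, so they form an orthogonal basis for the product $\langle P_0\cdot,\cdot\rangle$. We normalize them in this product. The forms of $\mathcal H_+$ and $\mathcal H_-$ are then diagonal, with entries $1-3^{1-|n|}$ and $1-3^{-|n|}$.

Hence $\mathcal H$ has exactly one negative direction. Its kernel is spanned by $\phi_0=iQ$ and $\phi_j=\partial_jQ$, $j=1,2,3$. Let $\psi_j$ solve $\mathcal H\psi_j=i\phi_j$ with the parity of $\phi_j$, and put $m_j=\langle\psi_j,i\phi_j\rangle$. Then $m_j>0$ for $j\ge1$, because $\mathcal H_-$ is positive on odd functions.

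For $m_0=\langle\mathcal H_+^{-1}Q,Q\rangle$, only even $|n|$ contribute. Gaussian integrals give

$$
\langle Q,e_0\rangle^2=(2\pi)^{3/2},\qquad\sum_n\langle Q,e_n\rangle^2=\langle P_0^{-1}Q,Q\rangle=(9\pi/4)^{3/2}.
$$

Since $1-3^{1-|n|}\ge2/3$ for $|n|\ge2$,

$$
m_0\le(2\pi)^{3/2}\Big[-\tfrac12+\tfrac32\big((9/8)^{3/2}-1\big)\Big]<0 .
$$

This is the Vakhitov-Kolokolov condition, and the standard argument [18] applies. The form of $\mathcal H$ is negative on $\psi_0$. It is therefore nonnegative on vectors orthogonal to $\mathcal H\psi_0=i\phi_0$, and vanishes there only on the kernel. Orthogonality to the $i\psi_j$ removes the kernel, because the matrix $\langle\phi_j,i\psi_l\rangle$ is diagonal with entries $-m_j$. The essential spectrum of $\mathcal H$ starts at $3^{-3/2}$, so

$$
\langle\mathcal Hv,v\rangle\ge c\|v\|^2-C\sum_{j=0}^3\big(|\langle v,i\phi_j\rangle|^2+|\langle v,i\psi_j\rangle|^2\big).\tag{11}
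$$

Put $S=1/P$ and $S_0=1/P_0$. By (10), $|S|,|S_0|\le C_1B$ for some $C_1$. We split the eigenvalue problem at $z_*=1/(4C_1B)$.

**Eigenvalues with $|z|\ge z_*$.** Write

$$
\mathcal L=-\kappa\mathcal H-W+\mathcal R,\qquad W=-\frac{\kappa P_0b\chi}{1+b\chi}.
$$

By (10), $\|\mathcal Rv\|\le C|\beta|\|P_0v\|$, and likewise for the adjoint of $\mathcal R$. Since $\delta B\to0$,

$$
\operatorname{Re}W\ge\frac{P_0B\chi}{|1+b\chi|^2}\Big(\frac1{\sqrt2}-\delta(1+B)\Big)\ge\frac{P_0B\chi}{2|1+b\chi|^2}.
$$

Consequently

$$
\int\frac{|W|^2}{P_0\operatorname{Re}W}\,d\xi\le CB\int\chi\,d\xi\le C|\beta|,\qquad\|W\|\le CBr^{3/2}\le C\delta^{1/2}.
$$

We also have $\sup|\widehat{\mathcal V_0v}|\le C\|v\|$. Young's inequality now gives

$$
|\langle\mathcal V_0v,Wv\rangle|\le\int P_0\operatorname{Re}W\,|\hat v|^2d\xi+C|\beta|\|v\|^2 .
$$

The integral equals $\langle P_0v,Wv\rangle$, and hence

$$
\langle\mathcal Hv,\mathcal Lv\rangle\le-\delta\|\mathcal Hv\|^2+C|\beta|\|P_0v\|^2 .\tag{12}
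$$

Both (11) and (12) extend to the complexification, with the Hermitian product and the real part on the left.

Suppose $\mathcal Lv=zv$ with $\|v\|=1$ and $|z|\ge z_*$. Pair the equation $z\kappa^{-1}v=\kappa^{-1}\mathcal Lv$ first with $\phi_j$ and then with $\psi_j$. Their transforms are bounded, so the terms with $W$ and $\mathcal R$ are $O(\delta^{1/2})$. Using $\kappa^{-1}=-i+O(\delta)$, we obtain

$$
|\langle v,i\phi_j\rangle|\le CB\delta^{1/2},\qquad|\langle v,i\psi_j\rangle|\le CB^2\delta^{1/2}=C\delta^{1/10}.
$$

By (11), $\langle\mathcal Hv,v\rangle\ge c/2$, which also gives $\|P_0v\|\le C\|\mathcal Hv\|$. Then (12) yields

$$
\operatorname{Re}z\;\langle\mathcal Hv,v\rangle\le-(\delta-C|\beta|)\|\mathcal Hv\|^2<0 .
$$

Thus $\operatorname{Re}z<0$.

**Eigenvalues with $|z|\le z_*$.** An eigenfunction lies in the kernel of

$$
T(z)=1-(P+z\kappa^{-1})^{-1}\mathcal V .
$$

We consider this operator on continuous functions vanishing at infinity, with the supremum norm. Let $T_0(z)$ be the same operator with $P_0,\mathcal V_0,i$ in place of $P,\mathcal V,\kappa$.

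For $|z|\le2z_*$, expand the inverse as $\sum_l(-z)^l\kappa^{-l}S^{l+1}$. By (10),

$$
\|S^{l+1}-S_0^{l+1}\|_{L^1}\le C(l+1)(C_1B)^l|\beta| .
$$

An integrable symbol maps $L^1$ to $L^\infty$, and $\mathcal V$ maps $L^\infty$ to $L^1$ with norm at most $C\|U_0\|^2\le C$. Replacing $S$ by $S_0$ therefore changes $T$ by $O(\beta)$. The resulting resolvent is bounded on $L^\infty$, since $S_0$ is a Gaussian convolution. Replacing $\mathcal V$ and $\kappa$ then costs $O(|\beta|+\delta|z|)$. Altogether,

$$
T(z)-T_0(z)=O(\beta)\qquad(|z|\le2z_*).\tag{13}
$$

The operator $T_0(0)$ is the identity minus a compact operator. Its kernel is spanned by the $\phi_j$, and its range is annihilated by the $P_0\phi_j$. All operators commute with the three coordinate reflections. In the four parity classes containing no $\phi_j$, $T(z)$ is invertible.

In the class of $\phi_j$, the equations

$$
T(z)(\phi_j+u)=d(z)\,\frac{\phi_j}{\langle\phi_j,P_0\phi_j\rangle},\qquad\langle u,P_0\phi_j\rangle=0
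$$

determine $u$ and an analytic function $d(z)$ uniquely. This function is real on the real axis and vanishes exactly where $T(z)$ has a kernel. In particular $d(0)=0$, because of the symmetry modes $iU_0$ and $\partial_jU_0$.

For $T_0$, multiplying out the resolvent and pairing with $\phi_j$ gives $d_0=z\langle u,i\phi_j\rangle$. Here $u=z\psi_j+O(z^2)$ up to a multiple of $\phi_j$, so $d_0=m_jz^2+O(z^3)$. By (13), $d-d_0=O(\beta)$. Since $|\beta|B^2\to0$, Cauchy's estimates give

$$
d(z)=d'(0)\,z+[m_j+o(1)]\,z^2\qquad\text{uniformly for }|z|\le z_* .\tag{14}
$$

The operator $T'(0)=\kappa^{-1}S^2\mathcal V$ is uniformly bounded, because $\|S^2\|_{L^1}\le C$. The right and left null vectors of $T(0)$ are within $O(\beta)$ of $\phi_j$ and $P_0\phi_j$. Furthermore $\mathcal V\phi_j=P_0\phi_j+O(\beta)$ in $L^1$. Using $b^2=-iB^2$, we find

$$
\begin{aligned}
d'(0)&=\operatorname{Re}\int\kappa^{-1}(1+b\chi)^2|\hat\phi_j|^2d\xi+O(\beta)\\
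&=\delta\|\phi_j\|^2-B^2\int\chi^2|\hat\phi_j|^2d\xi+o(\delta).
\end{aligned}
$$

For $j\ge1$ the last integral is $O(r^5)$, so $d'(0)>0$. For $j=0$,

$$
d'(0)=\pi^{3/2}(\delta-B^2r^3)+o(\delta)=-\pi^{3/2}\delta+o(\delta)<0 .
$$

In every class, $d'(0)$ thus has the sign of $m_j$. By (14), any nonzero root equals $-d'(0)/[m_j+o(1)]$ and has negative real part.

Finally, a Jordan chain $\mathcal Lv=\phi$, $\mathcal L\phi=0$ would give $T(0)v+T'(0)\phi=0$ and hence $d'(0)=0$. So zero is semisimple, and the statement is proved.

### B. The round-trip map of the laser

From now on $\delta$ is fixed. Put $a^2=\varepsilon/\operatorname{Im}c_3$, $f=aA$, $E=au$ and $n=a^2\mu$. In the scaled coordinates, Eq. (5) reads exactly

$$
w_\varepsilon u=A-a^2g(1-i\alpha)\mu u,\qquad\Gamma_\varepsilon\mu=(1-a^2\mu)|u|^2,\tag{15}
$$

with $w_\varepsilon=w+\varepsilon\partial_t-i\varepsilon^2\nabla_\perp^2$ and $\Gamma_\varepsilon=1+\varepsilon\gamma^{-1}\partial_t-\varepsilon^2D\nabla_\perp^2$.

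We solve (15) in $H^6$, in $H^8$, and in the modulation space $\mathcal B=M^{\infty,1}$, which accommodates any number of bullets. Its norm is $\sum_{l\in\mathbb Z^3}\|\varpi(-i\nabla-l)A\|_\infty$, where the translates of $\varpi\in C_c^\infty$ form a partition of unity. It is a Banach algebra with $C_b^4\subset\mathcal B\subset C_b$. Translations and the heat semigroup are bounded on it, and the norm of the free Schrödinger group grows at most polynomially in time [19].

The inverses of $w_\varepsilon$ and $\Gamma_\varepsilon$ are integrals of these propagators over past times, with exponentially decaying weights. They are therefore causal, and bounded on all three spaces uniformly in $\varepsilon$.

Insert the first equation of (15) into $|u|^2$ in the second. For $A$ in a given ball and small $\varepsilon$, the resulting system is a contraction. This defines a smooth, causal map $A\mapsto(u,\mu)$ that respects translations and phase shifts. We take the ball in $\mathcal B$ large enough to contain all fields whose $H^6$ norm on unit balls is at most $\|U_0\|_{H^6}+2$, also after a smooth cutoff in $t$.

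With $R_\varepsilon=h/w_\varepsilon-\rho$, the output is

$$
y/a=R_\varepsilon\big[A+\varepsilon\kappa\,\mathcal N_\varepsilon(A)\big],\qquad\mathcal N_\varepsilon(A)=\frac{|w|^2w(h-\rho w)}{h-\rho w_\varepsilon}\,(\mu u).
$$

All multipliers involved are bounded, and differ from their values at $\xi=0$ by $O(\varepsilon(1+|\xi|^2))$. Hence $\mathcal N_\varepsilon$ and its derivative are uniformly bounded on bounded sets of $H^6$. As a map from bounded sets of $H^8$ to $H^6$, it converges in $C^1$ to $|A|^2A$.

Consider the equation

$$
\kappa[\mathcal N_\varepsilon(A)-PA]=i\lambda A+\mathbf v\cdot\nabla A,\qquad A\in\mathcal D,\quad(\lambda,\mathbf v)\in\mathbb R^4 .
$$

Restrict $A-U_0$ to a complement of $\ker\mathcal L$. By Part A, the linearization at $\varepsilon=0$ and $(U_0,0,0)$ is an isomorphism onto $H^6$. The implicit function theorem gives solutions $U_\varepsilon\to U_0$ with $(\lambda,\mathbf v)\to0$.

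Define $\kappa P_\varepsilon=\kappa P+i\lambda+i\mathbf v\cdot\xi$, and let $G$ be (7) with $P_\varepsilon$ in place of $P$. The round-trip map $M(A)=Gy/a$ is then

$$
M(A)=(1+\varepsilon\kappa P_\varepsilon)^{-1}\big[A+\varepsilon\kappa\,\mathcal N_\varepsilon(A)\big],
$$

and $M(U_\varepsilon)=U_\varepsilon$.

By (10), $\operatorname{Re}\kappa P_\varepsilon\ge ce^{|\xi|^2/3}$. Thus $\sup|GR_\varepsilon|<1$, and the dark background is stable. The filter is also strictly passive for small $\varepsilon$. For $|\xi|\le\varepsilon^{-1/2}$, $R_\varepsilon$ tends uniformly to $R$, and $|R|>1$ by (6). For larger $|\xi|$, $1/R_\varepsilon$ is bounded while $\varepsilon\operatorname{Re}\kappa P_\varepsilon\to\infty$.

For the stability of the bullet, write $\mathcal N'=\mathcal N_\varepsilon'(U_\varepsilon)$. We have the identity

$$
M'(U_\varepsilon)=(1-\varepsilon\mathcal L_\varepsilon)^{-1},\qquad\mathcal L_\varepsilon=(1+\varepsilon\kappa\mathcal N')^{-1}\kappa(\mathcal N'-P_\varepsilon),
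$$

and $\mathcal L_\varepsilon\to\mathcal L$ in the operator norm from $\mathcal D$ to $H^6$. By sectoriality, the resolvent of $\mathcal L$ is uniformly bounded from $H^6$ to $\mathcal D$ on $\{\operatorname{Re}z\ge-c,\ |z|\ge c/2\}$ for some $c>0$.

So the spectrum of $\mathcal L_\varepsilon$ in $\operatorname{Re}z\ge-c$ has total multiplicity four. It is exhausted by the null vectors $iU_\varepsilon$ and $\partial_jU_\varepsilon$. Hence $M'(U_\varepsilon)$ has the semisimple fourfold eigenvalue $1$, and the rest of its spectrum has modulus at most $1/(1+c\varepsilon)$. We now fix $\varepsilon$.

It remains to give the kernel compact support. Each derivative of $P$ is bounded by a polynomial times $P_0$, so $G$ is a Schwartz function. A smooth cutoff of its kernel at a large radius produces a map $\tilde M$ that is arbitrarily $C^1$-close to $M$, as a map from $H^6$ to $H^8$. The implicit function theorem then solves

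$$
U=e^{i\lambda'}\tilde M(U)(\cdot-Y)
$$

for $U$ near $U_\varepsilon$ and small $(\lambda',Y)$. We absorb the phase and the shift into the filter and call the new map $M$ again. The strict bounds on $|G|$ and $|GR_\varepsilon|$ persist, and so does the spectral gap. Also $U\in H^s$ for all $s$, because $G$ is smoothing.

Call any $e^{i\vartheta}U(\cdot-Y)$ a bullet. The powers of $M'(U)$ converge exponentially to a projection onto the tangent space of this family. Taylor's formula therefore gives $C$ and $q_0<1$ with the following property. For each $m$, each bullet $V$, and all $v$ small enough (depending on $m$),

$$
\|M^l(V+v)-V'\|_{H^6}\le Cq_0^l\|v\|_{H^6},\qquad1\le l\le m,\tag{16}
$$

where $V'$ is a bullet whose parameters differ from those of $V$ by at most $C\|v\|_{H^6}$. The same holds with $V=V'=0$.

### C. Delay and independence

We keep the scaled units, which changes only the constants in the theorem. Let $\mathbb B(X,s)$ denote the ball of radius $s$ around $X$, and put $\boldsymbol\tau=(0,0,\tau)$.

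**Locality.** Let $A,A'$ lie in the domain of $M$, with fixed bounds on all derivatives. Suppose that $A-A'=O(L^{-\infty})$ on $\mathbb B(X,s)$. We claim that, for every fixed $\eta>0$,

$$
M(A)-M(A')=O(L^{-\infty})\quad\text{on }\mathbb B(X,s-\eta L),\tag{17}
$$

with all derivatives.

By interpolation, the hypothesis extends to the derivatives of $A-A'$. The solution map of (15) is smooth and commutes with translations, so all derivatives of $u,\mu,u',\mu'$ are bounded in $\mathcal B$.

The difference $d=(u-u',\mu-\mu')$ solves a linear system $\mathcal Kd=(A-A',0)$. Here $\mathcal K$ is $\operatorname{diag}(w_\varepsilon,\Gamma_\varepsilon)$ plus a multiplication operator that is strictly triangular up to $O(\varepsilon)$. Thus $\mathcal K^{-1}$ is bounded on $\mathcal B$. By differentiation it is bounded on each space $\mathcal B^l$ of functions with $l$ derivatives in $\mathcal B$.

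Let $\zeta,\tilde\zeta$ be cutoffs supported in $\mathbb B(X,s)$ and varying on the scale $L$, with $\tilde\zeta=1$ on the support of $\zeta$. Commuting $\zeta$ with $\mathcal K$ gives

$$
\|\zeta d\|_{\mathcal B^l}\le C_lL^{-1}\|\tilde\zeta d\|_{\mathcal B^{l+1}}+O(L^{-\infty}).
$$

Iteration with nested cutoffs gains any power of $1/L$. Since the kernel of $G$ has compact support, (17) follows.

**Decay of the bullet.** Let $\Theta(L)$ be the $H^6$ norm of $U$ on $|X|>L$. Cut out the centre of $U$, so that the result $A$ vanishes for $|X|<L$ and equals $U$ for $|X|>3L/2$. By (17), $M^m(A)-U=O(|X|^{-\infty})$ for $|X|>2L$. Then (16) with $V=0$ gives, for large $L$,

$$
\Theta(2L)\le Cq_0^m\,\Theta(L)+O(L^{-\infty}).
$$

As $m$ is arbitrary, $\Theta(L)=O(L^{-\infty})$. By interpolation, $U$ is a Schwartz function.

**Proof of (3) and (4).** System (1) is equivalent to

$$
f=M(f)(\cdot-\boldsymbol\tau)+f_{\rm in}.
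$$

The value of $M(f)$ at time $t$ involves $f$ only up to $t+t_0$, where $t_0$ is the extent of the filter kernel. For $L\gg t_0$ the equation is therefore solved step by step in time, as long as the part of $f$ already constructed lies in the domain of $M$.

Put $\ell=L/10$. Truncate each bullet smoothly to the ball of radius $\ell$ around its centre, which changes it by $O(L^{-\infty})$. Let $v$ be $f$ minus the truncated bullets, and put $e(X)=\|v\|_X$.

We define the successor of bullet $(j,a)$ as a bullet that best fits $f$ in $H^6(\mathbb B(X_{j,a}+\boldsymbol\tau,\ell))$. The fit ranges over a small, fixed, closed neighbourhood of $(X_{j,a}+\boldsymbol\tau,\vartheta_{j,a})$. On this neighbourhood the distance between two bullets is comparable to the distance between their parameters, because $iU$ and the $\partial_jU$ are linearly independent.

We proceed by induction over time steps of length $\ell$. The hypothesis is that, so far, the centres are $L$ apart and $e$ is below a small constant, depending on an integer $m$ fixed below. This keeps $f$ in the domain of $M$. All derivatives of $f$ are then bounded, since $G$ is smoothing. The induction starts because $f=f_{\rm in}$ for $t<\tau+2L-t_0$, which gives

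$$
e(X)\le e_0+O(L^{-\infty})\qquad(t\le\tau+3L/2).\tag{18}
$$

Take $X$ with $t\ge\tau$, an integer $1\le l\le\min(m,t/\tau)$, and $Y=X-l\boldsymbol\tau$. We build a comparison field $A$ as follows.

- If a bullet $V$ has its centre $Z$ within $4\ell$ of $Y$, put $A=V+\zeta v$, with $\zeta=1$ on $\mathbb B(Z,6\ell)$ and supported in $\mathbb B(Z,7\ell)$.
- Otherwise put $V=0$ and $A=\zeta v$, with $\zeta=1$ on $\mathbb B(Y,2\ell)$ and supported in $\mathbb B(Y,3\ell)$.

In both cases $A=f+O(L^{-\infty})$ where $\zeta=1$. Covering the support of $\zeta$ by a fixed number of balls of radius $\ell$ gives

$$
\|\zeta v\|_{H^6}\le C\bar e,\qquad\bar e=\sup_{\mathbb B(Y,11\ell)}e .
$$

The translates of this support by $\boldsymbol\tau,\dots,l\boldsymbol\tau$ miss the support of $f_{\rm in}$. Applying (17) $l$ times gives

$$
f(\cdot+l\boldsymbol\tau)=M^l(A)+O(L^{-\infty})
$$

on $\mathbb B(Z,5\ell)$ in the first case, and on $\mathbb B(Y,\ell)$ in the second. By (16), this field lies within $Cq_0^l\bar e+O(L^{-\infty})$ of $V'$.

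For $l=1$ and $Y=X_{j,a}$, this bounds the left side of (4) by $C\bar e+O(L^{-\infty})$. Bullets therefore move very little during $m$ round trips.

In the first case, $V'$ shifted by $l\boldsymbol\tau$ is thus a competitor in the fit that defines the $l$-th successor of $V$. The two differ by at most $Cq_0^l\bar e+O(L^{-\infty})$, and no other bullet meets $\mathbb B(X,\ell)$. In the second case no bullet meets $\mathbb B(X,\ell)$, since its ancestor would have been within $4\ell$ of $Y$. In both cases,

$$
e(X)\le C_2q_0^l\sup_{\mathbb B(X-l\boldsymbol\tau,\,11\ell)}e+O(L^{-\infty}),\tag{19}
$$

with $C_2$ independent of $m$, $L$, $K$ and $\tau$.

Fix $m$ with $C_2q_0^m\le1/2$, and use (19) with $l=\min(m,\lfloor t/\tau\rfloor)$. Starting from (18), we obtain

$$
e(X)\le Ce_0\,2^{-t/[(m+1)\tau]}+O(L^{-\infty}).
$$

For small $e_*$ and large $L_*$ this closes the induction. It proves (3) with $q=2^{-1/(m+1)}$, and the one-step bound then gives (4).

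Summing (4), the centres deviate from their initial pattern by at most $Ce_0+jC_sL^{-s}$ after $j$ round trips. They therefore remain $L$ apart for $j\le c_sL^s$. If $K=1$, consecutive centres are always at least $\tau-1$ apart in time, so the separation never fails. For $K=0$ there is no condition. This completes the proof of the theorem.
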